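\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Blg}{\mathcal{B}}
\newcommand{\CFDa}{\widehat{\mathit{CFD}}}
\newcommand{\CFAa}{\widehat{\mathit{CFA}}}
\newcommand{\tCFa}{\underline{\widehat{\mathit{CF}}}}
\newcommand{\tHFa}{\underline{\widehat{\mathit{HF}}}}
\newcommand{\tCFDa}{\underline{\CFDa}}
\newcommand{\bdy}{\partial}
\newcommand{\DT}{\boxtimes}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{Heegaard Floer homology solid tori without immersed curves}
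\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi, Lidman, and Lipshitz characterized Heegaard Floer homology solid tori by the presence of a non-separating 2-sphere in the longitudinal filling. We prove their theorem directly from the definition, deducing both implications from one short exact sequence.
\end{abstract}

\maketitle

\section{Introduction}

Bordered Floer homology assigns a differential module $\CFDa(M)$ to a compact, oriented 3-manifold $M$ with parameterized torus boundary~\cite{LOT1}. A change of parameterization usually changes the module. Boyer, Gordon, and Watson found that for the twisted $I$-bundle over the Klein bottle, a Dehn twist along the rational longitude does not~\cite{BGW}. (The rational longitude of a rational homology solid torus $M$ is the slope $\lambda$ with finite order in $H_1(M)$.)

This example led Watson to the following notion. A rational homology solid torus $M$ is a \emph{Heegaard Floer homology solid torus} (HFST) if changing the parameterization by a Dehn twist along $\lambda$ preserves $\CFDa(M)$, up to homotopy equivalence of differential modules~\cite[Definition 25]{HRW22}. We give a new proof of a theorem of Alishahi, Lidman, and Lipshitz:

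\begin{theorem}[{\cite[Theorem 1.1]{ALL}}]\label{thm:main}
A rational homology solid torus $M$ with rational longitude $\lambda$ is an HFST if and only if the Dehn filling $M(\lambda)$ contains a non-separating 2-sphere.
\end{theorem}

In~\cite{ALL}, both implications pass through a reformulation of the HFST condition due to Hanselman, Rasmussen, and Watson~\cite[Proposition 7.11]{HRW24}, which rests on their classification of bordered invariants by immersed curves. One implication then uses a twisted surgery exact triangle. The other uses the pairing theorem for immersed curves, with a separate argument for the components where admissibility fails.

We replace all of this by one explicit map. Let $P_n$ be the bordered invariant of $M$ after $n$ twists, and let $C$ be the twisted Floer complex of $M(\lambda)$, taken over $\FF_2[t]$. Each polynomial $f$ of degree $n$ with constant term $1$ gives a map $P_0\to P_n$, whose failure to be an equivalence is measured by $C/fC$. If $H_*(C)$ is torsion, we can choose $f$ to make $C/fC$ acyclic. If it is not, the homology of $C/fC$ has dimension at least $n$, so the $P_n$ grow.

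As in~\cite{ALL}, the link with topology is the theorem of Alishahi and Lipshitz~\cite{AL}, sharpening work of Ni~\cite{Ni}, that the twisted Floer homology of a closed 3-manifold detects non-separating spheres. Beyond that, we use only the foundations of bordered Floer homology, including the formulas for the identity and Dehn twist bimodules of the torus.

Our map has well-known relatives. The case $f=1+t$ is a version of Seidel's exact triangle~\cite{Seidel}, and of Lipshitz, Ozsv\'ath, and Thurston's description of a Dehn twist bimodule as a mapping cone~\cite{LOT3}. The case $f=1+t^n$ is a bordered analogue of Ozsv\'ath and Szab\'o's exact triangle for $1/n$ surgery~\cite[Section 9]{OS}. Hedden and Mark used that triangle to bound $n$ by a dimension count~\cite{HM}, much as we do in Section~\ref{sec:to-sphere}. Allowing $f$ to vary is what produces the homotopy equivalence in the other direction.

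Section~\ref{sec:background} states the results we quote, and Section~\ref{sec:twists} constructs the map. Sections~\ref{sec:from-sphere} and~\ref{sec:to-sphere} each prove one implication of Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

Fix a rational homology solid torus $M$ with rational longitude $\lambda$. We work over $\FF=\FF_2$, and ignore gradings.

\subsection{Bordered Floer homology for the torus}

The torus algebra $\Alg$ is generated by orthogonal idempotents $\iota_0,\iota_1$ and elements $\rho_1,\rho_3\in\iota_0\Alg\iota_1$ and $\rho_2\in\iota_1\Alg\iota_0$, with relations $\rho_2\rho_1=\rho_3\rho_2=0$. One writes $\rho_{12}=\rho_1\rho_2$, and so on. Let $\Blg$ be a second copy of $\Alg$, with $\sigma$ in place of $\rho$. We view a type $D$ structure over $\Alg$ as a left differential module $\Alg\otimes_{\mathcal I}V$, where $\mathcal I$ is the ring of idempotents and $V$ is finite-dimensional. A type $DD$ structure is a type $D$ structure over $\Alg\otimes\Blg$.

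Let $H$ be the $\infty$-framed solid torus. Its invariant $\CFDa(H)$ has one generator $s=\iota_1s$, with $\bdy s=\rho_{23}s$~\cite[Section 11.2]{LOT1}. Parameterize $\bdy M$ so that $M\cup H=M(\lambda)$, and compute $N=\CFAa(M)$ from a nice Heegaard diagram. Such a diagram is admissible, and $N$ is then a finite-dimensional right differential $\Alg$-module with no higher operations~\cite[Chapter 8]{LOT1}. So $N\DT X$ is the ordinary tensor product $N\otimes_\Alg X$.

We need two bimodules from~\cite[Sections 10.1 and 10.2]{LOT2}. The type $DD$ structure $X_0$ of the identity map has generators $p$ and $q$, in idempotents $(0,0)$ and $(1,1)$, with
\begin{equation}\label{eq:identity}
\bdy p=(\rho_3\sigma_1+w)\,q,\qquad \bdy q=\rho_2\sigma_2\,p,\qquad\text{where } w=\rho_1\sigma_3+\rho_{123}\sigma_{123}.
\end{equation}
The type $DA$ bimodule $T$ of a Dehn twist along the meridian of $H$ has generators $\ba=\iota_0\ba\iota_0$, $\bb=\iota_1\bb\iota_1$, and $\bc=\iota_1\bc\iota_0$. Apart from the action of the unit, its nonzero operations are
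\begin{align*}
\delta(\ba,\rho_1)&=\rho_1\bb, & \delta(\ba,\rho_{12})&=\rho_{123}\bc, & \delta(\ba,\rho_{123})&=\rho_{123}\bb,\\
\delta(\ba,\rho_3,\rho_2)&=\rho_3\bc, & \delta(\ba,\rho_3,\rho_{23})&=\rho_3\bb, & \delta(\bb,\rho_2)&=\rho_{23}\bc,\\
\delta(\bb,\rho_{23})&=\rho_{23}\bb, & \delta(\bc)&=\rho_2\ba, & \delta(\bc,\rho_3)&=\bb.
\end{align*}
(This twist is called $\tau_m$ in~\cite{LOT2}. As a check on conventions, $T\DT\CFDa(H)\cong\CFDa(H)$, so it does fix the meridian of $H$.) To differentiate a generator $\mathbf{x}\otimes y$ of $T\DT X$, one follows each path of $k\geq0$ terms of $\bdy$ starting at $y$, feeds the $k$ coefficients from $\Alg$ into $\delta(\mathbf{x},\dots)$, and multiplies the coefficients from $\Blg$ in order. Only $k\leq 2$ contributes, so the sum is finite.

By the pairing theorems for bimodules~\cite[Theorems 11 and 12]{LOT2}, gluing on a mapping cylinder corresponds to tensoring with its bimodule. Thus, for $n\geq 0$,
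\[
P_n=N\DT\bigl(T^{\DT n}\DT X_0\bigr)
\]
is a model, over $\Blg$, for $\CFDa(M)$ after $n$ Dehn twists along $\lambda$. By definition, $M$ is an HFST when $P_1\simeq P_0$. Since one further twist acts on $\CFDa$ by tensoring with a fixed bimodule,
\begin{equation}\label{eq:shift}
P_i\simeq P_j\quad\Longrightarrow\quad P_{i+1}\simeq P_{j+1}.
\end{equation}

For a type $D$ structure $P$ over $\Blg$, let $\overline P$ be the finite-dimensional chain complex obtained by setting $\sigma_1=\sigma_2=\sigma_3=0$. Clearly $P\simeq P'$ implies $\overline P\simeq\overline{P'}$. In the other direction, we have a standard form of Nakayama's lemma:

\begin{lemma}\label{lem:nakayama}
A homomorphism $F\colon P\to P'$ of type $D$ structures is a homotopy equivalence if $\overline F\colon\overline P\to\overline{P'}$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $Q$ be the mapping cone of $F$. The complex $\overline Q$ is acyclic, so it has a contraction respecting the idempotents. Extend this to a $\Blg$-linear map $h\colon Q\to Q$. The chain map $e=\bdy h+h\bdy$ is the identity modulo the nilpotent ideal $(\sigma_1,\sigma_2,\sigma_3)$, so it is invertible. Then $e^{-1}h$ is a contraction of $Q$.
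\end{proof}

\subsection{Twisted coefficients}

Let $\Lambda$ be the universal Novikov field over $\FF$, with variable $t$. A closed 2-form $\omega$ on a 3-manifold $Y$ makes $\Lambda$ into an $\FF[H_2(Y)]$-module $\Lambda_\omega$, with $A\in H_2(Y)$ acting by $t^{\int_A\omega}$.

\begin{theorem}[{\cite[Theorem 1.1]{AL}}]\label{thm:spheres}
For a closed, oriented 3-manifold $Y$, the group $\tHFa(Y;\Lambda_\omega)$ vanishes if and only if $Y$ contains a 2-sphere $S$ with $\int_S\omega\neq0$.
\end{theorem}

Take $Y=M(\lambda)$, with $\omega$ Poincar\'e dual to the core of $H$. Integrating $\omega$ gives the map $H_2(Y)\to H_2(H,\bdy H)\cong\Z$, which is injective because $H_2(M)=0$. So $\int_S\omega\neq0$ exactly when $S$ is non-separating.

The one domain contributing to $\CFDa(H)$ represents the meridian disk, so with twisted coefficients the differential becomes $\bdy s=t\rho_{23}s$. The twisted pairing theorem~\cite[Theorem 9.44]{LOT1}, with untwisted coefficients on $M$, gives
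\[
\tCFa(M(\lambda);\Lambda_\omega)\simeq N\DT\tCFDa(H;\Lambda)=C\otimes_{\FF[t]}\Lambda,
\]
where $C$ is the finitely generated, free $\FF[t]$-complex
\[
C=N\iota_1\otimes_\FF\FF[t],\qquad \bdy_C\,y=\bdy y+t\,y\rho_{23}.
\]
Since $\Lambda$ is a field containing $\FF[t]$, Theorem~\ref{thm:spheres} says:
\begin{equation}\label{eq:torsion}
M(\lambda)\text{ contains a non-separating 2-sphere}\iff H_*(C)\text{ is $\FF[t]$-torsion}.
\end{equation}

\section{Powers of a Dehn twist}\label{sec:twists}

We first write out $X_n=T^{\DT n}\DT X_0$, so that $P_n=N\otimes_\Alg X_n$.

\begin{lemma}\label{lem:power}
The type $DD$ structure $X_n$ has generators $p$, $q$, and $r_0,\dots,r_{n-1}$, in idempotents $(0,0)$, $(1,1)$, and $(1,0)$ respectively. In terms of the elements
\[
(u_0,\dots,u_n)=(\rho_3r_0,\dots,\rho_3r_{n-1},\,p),\qquad
(v_0,\dots,v_n)=(q,\,\sigma_2r_0,\dots,\sigma_2r_{n-1}),
\]
its differential is
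\begin{equation}\label{eq:power}
\bdy p=\rho_3\sigma_1v_n+wq,\qquad \bdy q=\rho_2\sigma_2u_0,\qquad \bdy r_i=\rho_2u_{i+1}+\sigma_1v_i.
\end{equation}
\end{lemma}
\begin{proof}
For $n=0$ this is~\eqref{eq:identity}. Assume it for $n$. The generators of $X_{n+1}=T\DT X_n$ are
\[
p'=\ba\otimes p,\qquad q'=\bb\otimes q,\qquad r'_i=\bb\otimes r_i\ \ (i<n),\qquad r'_n=\bc\otimes p.
\]
Define $u'_i$ and $v'_i$ from these, and note that $v_i'=\bb\otimes v_i$ for $i\leq n$.

The two operations on $\bb$ turn $\rho_2u_i$ into $\rho_2u'_i$: use $\delta(\bb,\rho_{23})$ if $i<n$, and $\delta(\bb,\rho_2)$ if $i=n$. This gives the formulas for $\bdy q'$ and for $\bdy r'_i$ with $i<n$. The two operations on $\bc$ give $\bdy r'_n=\rho_2p'+\sigma_1v'_n$. The one-input operations on $\ba$ contribute $wq'$ to $\bdy p'$. Only one path feeds a two-input operation, namely
\[
p\xrightarrow{\rho_3\sigma_1}q\xrightarrow{\rho_2\sigma_2}p\quad(n=0),\qquad
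p\xrightarrow{\rho_3\sigma_{12}}r_{n-1}\xrightarrow{\rho_2}p\quad(n>0).
\]
It contributes $\rho_3\sigma_{12}r'_n=\rho_3\sigma_1v'_{n+1}$, as required.
\end{proof}

Both halves of Theorem~\ref{thm:main} come from the next statement.

\begin{proposition}\label{prop:sequence}
Let $f\in\FF[t]$ have degree $n\geq1$ and constant term $1$. Then there is a homomorphism $F\colon P_0\to P_n$ fitting into a short exact sequence of chain complexes
\[
0\longrightarrow\overline{P_0}\xrightarrow{\ \overline F\ }\overline{P_n}\longrightarrow C/fC\longrightarrow0.
\]
\end{proposition}
\begin{proof}
Write $f=\sum f_it^i$, so $f_0=f_n=1$. Since $\rho_3\rho_2=\sigma_2\sigma_1=0$, Formula~\eqref{eq:power} gives
\[
\bdy u_i=\rho_3\sigma_1v_i\ \ (i<n),\qquad \bdy u_n=\rho_3\sigma_1v_n+wv_0,\qquad \bdy v_i=\rho_2\sigma_2u_i\ \ (i\leq n).
\]
Since $\sigma_3\sigma_2=0$, we also have $wv_i=0$ for $i>0$. Hence $u=\sum f_iu_i$ and $v=\sum f_iv_i$ satisfy
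\[
\bdy u=(\rho_3\sigma_1+w)\,v,\qquad \bdy v=\rho_2\sigma_2\,u.
\]
These are the equations~\eqref{eq:identity}, so $p\mapsto u$, $q\mapsto v$ is a homomorphism $X_0\to X_n$. Tensor it with $N$ to obtain $F$.

Now set the $\sigma_i$ to zero. As a vector space,
\[
\overline{P_n}=(N\iota_0)\,p\ \oplus\ (N\iota_1)\,q\ \oplus\ \bigoplus_{i<n}(N\iota_1)\,r_i,
\]
and for $x\in N\iota_0$ and $y\in N\iota_1$,
\[
\overline F(x\,p)=x\,p+\sum_{i<n}f_i\,x\rho_3\,r_i,\qquad \overline F(y\,q)=y\,q.
\]
So $\overline F$ is injective, and its cokernel is $\bigoplus_{i<n}(N\iota_1)\,r_i$. In the cokernel $y\rho_2\,p=\sum_{i<n}f_i\,y\rho_{23}\,r_i$, so the differential there is
\[
\bdy(y\,r_i)=(\bdy y)\,r_i+y\rho_{23}\,r_{i+1},\qquad\text{where $r_n$ stands for }\sum_{j<n}f_jr_j.
\]
Thus $y\,r_i\mapsto t^iy$ identifies the cokernel with $C/fC$.
\end{proof}

We will also use the exact triangle coming from $0\to C\xrightarrow{f}C\to C/fC\to0$:
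\begin{equation}\label{eq:bockstein}
\cdots\longrightarrow H_*(C)\xrightarrow{\ f\ }H_*(C)\longrightarrow H_*(C/fC)\longrightarrow\cdots.
\end{equation}

\section{Non-separating spheres give HFSTs}\label{sec:from-sphere}

\begin{proposition}\label{prop:from-sphere}
If $M(\lambda)$ contains a non-separating 2-sphere, then $M$ is an HFST.
\end{proposition}
\begin{proof}
By~\eqref{eq:torsion}, some nonzero polynomial $g$ annihilates $H_*(C)$. Let $d$ be its degree. Each of $f=1+tg$ and $f=1+t^2g$ acts on $H_*(C)$ as the identity, so $C/fC$ is acyclic by~\eqref{eq:bockstein}. Proposition~\ref{prop:sequence} and Lemma~\ref{lem:nakayama} then give $P_0\simeq P_{d+1}$ and $P_0\simeq P_{d+2}$. Applying~\eqref{eq:shift} to the first equivalence, we get $P_1\simeq P_{d+2}\simeq P_0$.
\end{proof}

\section{HFSTs give non-separating spheres}\label{sec:to-sphere}

\begin{proposition}\label{prop:to-sphere}
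If $M$ is an HFST, then $M(\lambda)$ contains a non-separating 2-sphere.
\end{proposition}
\begin{proof}
By~\eqref{eq:shift}, $P_n\simeq P_0$ for every $n\geq 1$. Put $f=1+t^n$. Then~\eqref{eq:bockstein} and Proposition~\ref{prop:sequence} give
\[
\dim_\FF\frac{H_*(C)}{fH_*(C)}\leq\dim_\FF H_*(C/fC)\leq\dim_\FF H_*(\overline{P_0})+\dim_\FF H_*(\overline{P_n})=2\dim_\FF H_*(\overline{P_0}).
\]
The right side does not depend on $n$, while a free summand of $H_*(C)$ would contribute $n$ to the left side. So the finitely generated $\FF[t]$-module $H_*(C)$ is torsion, and~\eqref{eq:torsion} provides the sphere.
\end{proof}

Propositions~\ref{prop:from-sphere} and~\ref{prop:to-sphere} together prove Theorem~\ref{thm:main}.

\begin{remark}
The last proof needs $P_n\simeq P_0$ only for infinitely many $n$. So if $\CFDa(M)$ is preserved by some nonzero power of the Dehn twist along $\lambda$, then $M$ is already an HFST.
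\end{remark}

\end{document}
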